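\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{On the monodromy of the zeros of the two-variable Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Two-variable zeta function, Riemann zeros, monodromy, permutation groups}
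\subjclass[2020]{11M26, 11M41, 32A60, 20B22}

\begin{document}

\begin{abstract}
The two-variable zeta function of van der Geer and Schoof extends Riemann's function~$\xi(s)$ to an entire function~$\xi(w,s)$ with~$\xi(1,s)=\xi(s)$. Lagarias and Rains raised the problem of describing its zero divisor, and asked in particular whether the Riemann zeros lie on one irreducible component. We determine the monodromy of this divisor over the~$w$-plane: it is the full group of permutations of the zeros commuting with~$s\mapsto w-s$. Thus finitely many simple zeros of~$\zeta$ can be rearranged in any way compatible with the functional equation by moving~$w$ along a loop. It follows that all fibre powers of the divisor are irreducible away from their diagonals, and that the functional equation accounts for every algebraic relation between the zeros as functions of~$w$. The proofs are unconditional.
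\end{abstract}

\maketitle

\section{Introduction}

The two-variable zeta function of a number field was introduced by van der Geer and Schoof~\cite{vdGS}, following a construction of Pellikaan~\cite{Pe} for curves over finite fields. It is the generating function of the pair~$(h^0,h^1)$ on the Arakelov class group. For the field~$\Q$, it joins in one analytic family the Riemann zeta function, the Dedekind zeta function of~$\Q(i)$ and the Epstein zeta functions of all sums of squares.

We begin with the definition in that case. Let~$\theta(t)=\sum_{n\in\Z}e^{-\pi n^2t}$. For~$\Re w<\Re s<0$, put
\[
Z(w,s)=\int_0^\infty\theta(t^2)^s\,\theta(t^{-2})^{w-s}\,\frac{dt}{t}.
\]
Lagarias and Rains~\cite[Th.~2.1 and its proof]{LR} show that~$Z$ extends meromorphically to~$\C^2$ by the formula
\begin{equation}\label{eq:Z}
Z(w,s)=-\frac1s-\frac1{w-s}+\frac12\int_1^\infty\big(\theta(t)^w-1\big)\big(t^{s/2}+t^{(w-s)/2}\big)\frac{dt}{t},
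\end{equation}
and that
\[
\xi(w,s)\coloneqq\frac{s(s-w)}{2w}\,Z(w,s)
\]
is entire. One has~$\xi(w,s)=\xi(w,w-s)$, and~$\xi(1,s)$ is Riemann's~$\xi$-function. The parameter~$w/2$ is the weight of the modular form~$\theta^w$.

Let~$V\subset\C^2$ be the zero set of~$\xi$, and let~$p\colon V\to\C$ be the projection~$(w,s)\mapsto w$. The fibre of~$p$ over~$1$ is the set of non-trivial zeros of~$\zeta(s)$. The fibre over~$2$ is the set of non-trivial zeros of~$\zeta(s/2)L(s/2,\chi_{-4})$. The first problem listed in~\cite[\S1]{LR} is to understand the zero divisor of~$\xi$, and it leads there to the following question (see~\cite[\S8]{LR} and~\cite[\S1]{Na}).

\begin{question}[Lagarias--Rains]\label{q:LR}
Do all the non-trivial zeros of~$\zeta$ lie on one irreducible component of~$V$? Is the divisor of~$\xi$ irreducible and of multiplicity one?
\end{question}

Lagarias and Rains show that the seventh and eighth zeros lie on the same component. For curves over finite fields the analogous irreducibility was proved by Naumann~\cite{Na}, and a motivic version is due to Baldassarri, Deninger and Naumann~\cite{BDN}.

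Question~\ref{q:LR} asks whether analytic continuation in~$w$ acts transitively on the zeros. The problem solved here is the finer one of determining this action completely. The two problems are quite different. For example, the curve~$\cos s=w$ is irreducible and symmetric under~$s\mapsto-s$, but its monodromy is only dihedral, and any two of its branches satisfy a linear relation. The same distinction arises for the Tutte polynomial, which is also a generating function of a corank and a nullity. For a connected matroid its irreducibility is a theorem~\cite{MdMN}, whereas the maximality of its monodromy is the subject of a conjecture of Bohn, Cameron and M\"uller~\cite{BCM}.

We prove that the monodromy of~$p$ is as large as the functional equation allows (Theorem~\ref{th:main}). For every~$m$, any~$m$ branches of~$V$, no two of which are equal or symmetric, can be continued simultaneously into any other such~$m$ branches. The case~$m=1$ answers Question~\ref{q:LR}. The substance of the theorem lies in the cases~$m\geq2$, on which we know of no earlier work. We treat the field~$\Q$ only.

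The plan of the proof is the classical one of combining transpositions with a transitivity property, as in Harris's work on enumerative problems~\cite{Har}. For a map of infinite degree, exhibiting a transposition requires control of all the zeros in a fibre, and this is out of reach at~$w=1$. We therefore work with large non-real weights. There~$\theta^w$ grows exponentially at the cusp~$t=i$, and the contribution of that cusp dominates the irregular part of the Dirichlet series of~$\theta^w$. As a result every zero in the fibre can be located, and at most one symmetric pair of them is multiple. The proof uses no information on the position of the Riemann zeros.

In~\S\ref{sec:group} we state the results, construct the monodromy group and give a criterion for its maximality. The asymptotic analysis occupies~\S\ref{sec:asymp}. In~\S\ref{sec:comp} we compute the monodromy, first over a sector and then near the imaginary axis, and complete the proof.

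\section{The monodromy group of the zero divisor}\label{sec:group}

By~\eqref{eq:Z}, the function~$\xi$ is constant on two lines:
\begin{equation}\label{eq:lines}
\xi(w,0)=\xi(w,w)=\tfrac12.
\end{equation}
In particular~$V$ contains no line~$w=\text{constant}$, so~$p$ is open and has discrete fibres. We call a point of~$V$ \emph{ordinary} if~$p$ is a local biholomorphism there. The remaining points form a discrete set.

\begin{definition}
A \emph{branch} at~$w_0\in\C$ is a holomorphic germ~$s(w)$ at~$w_0$ such that~$\xi(w,s(w))=0$. Let~$\Omega(w_0)$ be the countable set of branches at~$w_0$, and let~$\iota$ be the involution~$s(w)\mapsto w-s(w)$. A tuple~$(s_1,\dots,s_m)$ of branches at~$w_0$ is \emph{admissible} if the~$2m$ branches~$s_j$ and~$\iota s_j$ are distinct.

The \emph{monodromy group}~$\Gamma(w_0)$ consists of the permutations of~$\Omega(w_0)$ whose restriction to each finite subset is given by analytic continuation along some loop at~$w_0$.
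\end{definition}

The involution~$\iota$ fixes no branch, because~$\xi(1,\frac12)\neq0$. The group~$\Gamma(w_0)$ commutes with~$\iota$ and is closed under pointwise convergence in the symmetric group of~$\Omega(w_0)$.

\begin{theorem}\label{th:main}
The divisor of~$\xi$ has multiplicity one. Let~$(s_1,\dots,s_m)$ and~$(s'_1,\dots,s'_m)$ be admissible tuples of branches at arbitrary points~$w_0$ and~$w_1$ of~$\C$. Then there is a path from~$w_0$ to~$w_1$ along which~$s_j$ continues analytically to~$s_j'$ for every~$j$. In particular,~$\Gamma(w_0)$ is the group of all permutations of~$\Omega(w_0)$ commuting with~$\iota$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let~$m\geq1$.
\begin{enumerate}
\item The analytic curve
\[
V^{(m)}=\{(w,s_1,\dots,s_m)\colon \xi(w,s_j)=0\text{ for all }j,\text{ and the }s_j,\,w-s_j\text{ are distinct}\}
\]
is irreducible.
\item Let~$(\rho_1,\dots,\rho_m)$ and~$(\rho'_1,\dots,\rho'_m)$ be tuples of simple non-trivial zeros of~$\zeta$, in each of which no two entries are equal or have sum~$1$. Then some loop at~$w=1$ carries~$\rho_j$ to~$\rho_j'$ for every~$j$.
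\item The entries of an admissible tuple are algebraically independent over the field of meromorphic functions on~$\C$.
\end{enumerate}
\end{corollary}

There are infinitely many simple zeros~\cite{HB}, so~(2) is not vacuous for any~$m$. Multiple zeros, if there are any, are covered by~(1).

\begin{proof}[Proof of Corollary~\ref{cor:main}, assuming Theorem~\ref{th:main}]
A simple zero determines a branch, which gives~(2). The points of~$V^{(m)}$ at which all the~$s_j$ are simple zeros are smooth and dense. By the theorem they form a connected set, whence~(1).

For~(3), suppose that~$s_m$ is a root of a non-zero polynomial whose coefficients are polynomials in~$s_1,\dots,s_{m-1}$ over the meromorphic functions. Moving the base point slightly, we may assume that there are infinitely many branches at it. Continuation along loops fixing~$s_1,\dots,s_{m-1}$ then produces infinitely many roots of the same polynomial, which is absurd.
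\end{proof}

\subsection{Continuation of branches}

The map~$p$ is not proper, so a branch may escape to infinity along a given path. The next lemma shows that a small change of path avoids this. It is a form of classical results of Julia, Sto\"ilow~\cite{St}, Lelong and Tsuji (see~\cite{Er}). We include the proof, which~\eqref{eq:lines} makes short.

\begin{lemma}\label{lem:iversen}
There is a dense set of points of~$\C$, called \emph{good}, with the following properties.
\begin{enumerate}
\item Let~$\gamma$ be a path from any point~$w_0$ to a good point, and let~$E\subset\Omega(w_0)$ be finite. Then there are paths arbitrarily close to~$\gamma$, with the same endpoints, along which all members of~$E$ can be continued.
\item If~$w_0$ is good, every injection of a finite subset of~$\Omega(w_0)$ into~$\Omega(w_0)$ given by continuation along a loop extends to an element of~$\Gamma(w_0)$.
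\end{enumerate}
\end{lemma}

\begin{proof}
Let~$U$ be a disc and let~$Y$ be an irreducible component of~$p^{-1}(U)$. For~$w\in U$ put
\[
h(w)=\max\{-\log|s|\colon (w,s)\in Y\},
\]
with~$h(w)=-\infty$ if the fibre is empty. Since~$Y$ is closed in~$U\times\C$ and misses the line~$s=0$, the function~$h$ is upper semicontinuous. If the maximum at~$w_1$ is attained at~$s_1$, the average of~$-\log|s|$ over the sheets of~$Y$ through~$(w_1,s_1)$ is a harmonic minorant of~$h$ near~$w_1$, and it equals~$h$ at~$w_1$. Thus~$h$ is subharmonic. It is not identically~$-\infty$, so~$p(Y)$ is dense in~$U$.

The ordinary points of~$Y$ form a connected set~$Y^\circ$, and~$p(Y^\circ)$ is open and dense in~$U$. Call a point good if it belongs to none of the sets~$U\setminus p(Y^\circ)$, where~$U$ has rational centre and radius. There are countably many of these sets, so good points are dense by Baire's theorem.

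To prove~(1) for one branch, cover~$\gamma$ by a chain of small rational discs~$U_1,\dots,U_n$. The branch lies on a component~$Y$ over~$U_1$, and we continue it within~$Y^\circ$ to a point over~$U_1\cap U_2$. We repeat this in each disc. In~$U_n$ we can reach the endpoint of~$\gamma$, because that point is good. Continuability and the resulting germ are unaffected by a sufficiently small change of path with fixed endpoints. We can therefore treat the members of~$E$ one after another.

For~(2), apply~(1) to the loop and to its inverse. This lets us add any prescribed branch to the domain of the injection, or to its range. Doing so alternately along an enumeration of~$\Omega(w_0)$ gives an element of~$\Gamma(w_0)$.
\end{proof}

\subsection{A criterion for maximality}

Let~$\Omega$ be an infinite set with a fixed-point-free involution~$\iota$. For~$\beta\notin\{\alpha,\iota\alpha\}$, we call the permutation~$t_{\alpha\beta}=(\alpha\ \beta)(\iota\alpha\ \iota\beta)$ a \emph{reflection}. The \emph{reflection graph} of a permutation group~$\Gamma$ has vertex set~$\Omega$, and joins~$\alpha$ to~$\beta$ when~$t_{\alpha\beta}\in\Gamma$.

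\begin{lemma}\label{lem:group}
Let~$\Gamma$ be a closed transitive permutation group of~$\Omega$ commuting with~$\iota$. Suppose that its reflection graph has a connected component~$K$ such that
\begin{enumerate}
\item[(i)] the set~$K\cup\iota K$ has finite complement;
\item[(ii)] some~$\gamma\in\Gamma$ maps an element of~$K$ into~$K$, and maps some~$\alpha\in\Omega$ to~$\iota\alpha$.
\end{enumerate}
Then~$\Gamma$ is the full centralizer of~$\iota$.
\end{lemma}

\begin{proof}
The group~$\Gamma$ permutes the components of the graph transitively, so all of them are infinite. By~(i) we get~$\Omega=K\cup\iota K$. If~$K\neq\iota K$, the element in~(ii) would both preserve and exchange the two components. Hence the graph is connected.

Let~$\alpha_0,\alpha_1,\dots,\alpha_d$ be a shortest path between two vertices, with~$d\geq2$. Then~$\alpha_2=\iota\alpha_0$, since otherwise conjugating~$t_{\alpha_0\alpha_1}$ by~$t_{\alpha_1\alpha_2}$ would give~$t_{\alpha_0\alpha_2}$. If~$d\geq3$, then likewise~$\alpha_3=\iota\alpha_1$. But this vertex is adjacent to~$\iota\alpha_2=\alpha_0$, which is impossible. So~$\alpha_d=\iota\alpha_0$, and therefore~$\Gamma$ contains every reflection. The reflections generate the signed permutations of finite support with an even number of sign changes. As~$\Omega$ is infinite, these are dense in the centralizer of~$\iota$.
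\end{proof}

\section{Asymptotic behaviour at large weight}\label{sec:asymp}

From now on we use the coordinates
\[
z=\frac s2-\frac w4,\qquad a=\frac w4+z,\qquad b=\frac w4-z,
\]
and write~$F(w,z)=2Z(w,s)$. Thus~$F$ is even in~$z$, the involution~$\iota$ is~$z\mapsto-z$, and~$V$ is the zero set of~$F$ where~$w\neq0$. Asymptotic notation refers to~$|w|\to\infty$ and is uniform in the region under discussion. The letter~$c$ denotes positive constants, and subscripts~$w,z,\tau$ denote partial derivatives.

\subsection{An approximate functional equation}

Jacobi's product formula gives, for~$\Re t>0$,
\begin{equation}\label{eq:lambert}
\log\theta(t)=\sum_{n\text{ odd}}\frac{2}{n(e^{\pi nt}+1)},
\end{equation}
where~$n$ runs over positive odd integers. Expand this in powers of~$e^{-\pi t}$. For~$\Re t=x$, the sum of the absolute values of the terms is at most~$\sum_{n\text{ odd}}2/(\pi n^2x)=\pi/(4x)$. Writing~$\theta(t)^w=\sum_{m\geq0}c_me^{-\pi mt}$, with~$c_0=1$ and~$c_1=2w$, we deduce that
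\begin{equation}\label{eq:coeff}
|\log\theta(t)|\leq\frac{\pi}{4x},\qquad
\sum_{m\geq0}|c_m|e^{-\pi mx}\leq e^{\pi|w|/(4x)},\qquad |c_m|\leq e^{\pi\sqrt{|w|m}}.
\end{equation}
The last bound follows from the second by optimizing~$x$. For~$\Re t_0>0$, put
\[
I(a,t_0)=\int_{t_0}^{\infty}\big(\theta(t)^w-1\big)t^{a-1}\,dt-\frac{t_0^a}{a},\qquad g(a)=2w\,\pi^{-a}\,\Gamma(a).
\]
The function~$\varphi(v)=\log\theta(e^v)+v/4$ is holomorphic in the strip~$|\Im v|<\pi/2$, and it is even by the transformation law of~$\theta$. Formula~\eqref{eq:Z} reads~$F=I(a,1)+I(b,1)$. Hence, for any~$v_1,v_2$ in that strip,
\begin{equation}\label{eq:split}
F=I(a,e^{v_1})+I(b,e^{-v_2})+\int_{v_2}^{v_1}e^{w\varphi(v)+zv}\,dv.
\end{equation}
We estimate~$I$ through incomplete gamma functions with a rotated endpoint, a device familiar from Lavrik's approximate functional equation.

\begin{lemma}\label{lem:tail}
Let~$|w|\geq1$,~$|t_0|\geq1$,~$x=\Re t_0>0$ and~$|a|\geq2\pi|t_0|$. Put~$E=|t_0^a|\,e^{\pi|w|/(4x)}$.
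\begin{enumerate}
\item If~$\Re a\leq0$, then~$I(a,t_0)\ll(1+1/x)E$.
\item If~$\Re a\geq0$, then
\[
I(a,t_0)=g(a)\Big(1+O\big(|a|\,2^{-\Re a}e^{5\sqrt{|w|}}\big)\Big)+O(|a|E).
\]
\end{enumerate}
For~$|a|\leq2\pi$ one has instead~$I(a,1)=-1/a+O(e^{|w|})$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Statement~(1) and the final assertion follow from~\eqref{eq:coeff} by integrating termwise along the ray through~$t_0$.

For~(2), put~$N=|a|/(\pi|t_0|)\geq2$. With~$\lambda=\pi mt_0$, the contribution of the index~$m\geq1$ is
\[
c_m(\pi m)^{-a}\int_\lambda^\infty e^{-t}t^{a-1}\,dt.
\]
If~$m>N$, then~$|\lambda|>|a|$, and we integrate along~$t=\lambda+y$ with~$y\geq0$. Here~$|t|\geq\max(|\lambda|,y)$. The derivative of~$\log|e^{-t}t^a|$ with respect to~$y$ is~$-1+\Re(a/t)$. It is always negative, and it is at most~$-\frac12$ for~$y\geq2|a|$. The integral is therefore~$O(|e^{-\lambda}\lambda^a|)$.

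If~$m\leq N$, we use the expansion
\[
\int_\lambda^\infty e^{-t}t^{a-1}\,dt=\Gamma(a)-e^{-\lambda}\lambda^a\sum_{j\geq0}\frac{\lambda^j}{a(a+1)\cdots(a+j)}.
\]
The sum is~$O(1)$, since~$|\lambda|\leq|a|$ and~$|a+j|\geq\max(|a|,j)$. Summing over~$m$ with~\eqref{eq:coeff}, we obtain
\[
I(a,t_0)=\Gamma(a)\sum_{1\leq m\leq N}c_m(\pi m)^{-a}+O(E).
\]

The term~$m=1$ is~$g(a)$. Each other term is bounded by~$H(m)=|\Gamma(a)|(\pi m)^{-\Re a}e^{\pi\sqrt{|w|m}}$. Since~$\log H$ is a convex function of~$\log m$, their sum is at most~$N(H(2)+H(N))$. The quantity~$NH(2)$ gives the first error term in~(2).

It remains to bound~$H(N)$. Let~$\vartheta=\arg a$ and~$\vartheta_0=\arg t_0$. By Stirling's formula and the concavity of the cosine on~$[-\pi/2,\pi/2]$,
\[
|\Gamma(a)|(\pi N)^{-\Re a}\ll|t_0^a|\,e^{-|a|(\cos\vartheta+(\vartheta-\vartheta_0)\sin\vartheta)}
\leq|t_0^a|\,e^{-|a|\cos\vartheta_0}=|t_0^a|\,e^{-\pi Nx}.
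\]
As~$\pi\sqrt{|w|N}\leq\pi Nx+\pi|w|/(4x)$, this gives~$H(N)\ll E$.
\end{proof}

\subsection{The region where the gamma factors dominate}

Fix~$\varepsilon\in(0,\pi/72)$, small enough for Proposition~\ref{prop:centre} below, whose proof does not use the present subsection. Here we assume that~$|\arg w|\leq\pi/2-\varepsilon$. Put
\[
T=|\Im z|,\qquad R=|w|+|z|,\qquad M=\sqrt{|w|(|w|+T)}.
\]
Stirling's formula gives
\begin{equation}\label{eq:stirling}
\log|g(a)|=\Re a\cdot\log R-\tfrac{\pi}{2}T+O\big(|\Re a|+|w|+\log R\big)
\end{equation}
if~$\Re a\geq0$ and~$|a|\geq2\pi$, and also if~$|w|+|\Re z|=o(T)$. Indeed~$|\Im a|=T+O(|w|)$. Moreover~$|a|\asymp R$ unless~$|z|\leq|w|$, in which case~$|a|\log(R/|a|)\ll|w|$. The same estimate holds for~$b$.

By the \emph{central strip} we mean the set~$|\Re z|\leq\Re w/12$. Let~$\cA$ be the region where
\[
T\leq2|w|\log|w|\qquad\text{or}\qquad|\Re z|\geq\frac{M}{2\sqrt{\log M}}.
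\]

\begin{proposition}\label{prop:two}
In the intersection of~$\cA$ with the central strip,
\[
F=g(a)(1+o(1))+g(b)(1+o(1)).
\]
For large~$|w|$, the function~$F(w,\cdot)$ has exactly two zeros~$\pm\sigma_*(w)$ in the rest of~$\cA$. They are simple, and~$0<|\sigma_*(w)-w/4|\leq e^{-c|w|\log|w|}$.
\end{proposition}

\begin{proof}
We may assume that~$\Re z\geq0$. Put~$A=\Re a$, so that~$A\gg|w|$. In~$\cA$ we also have~$A\gg M/\sqrt{\log M}$. Since~$M\leq R\ll M^2+A$, it follows that~$M=o(A\log R)$ and~$\log R=o(A)$.

If~$T<|w|$, apply~\eqref{eq:split} with~$v_1=v_2=0$. Otherwise take~$v_1=v_2=\pm i(\pi/2-|w|/M)$, with the sign of~$\Im z$. In either case the terms of Lemma~\ref{lem:tail} involving~$E$ are at most~$R\exp(-\pi T/2+O(M))$. By~\eqref{eq:stirling} they are~$o(|g(a)|)$. Thus the first term of~\eqref{eq:split} is~$g(a)(1+o(1))$.

In the central strip we have~$\Re b\geq A/2$, and the same argument applies to the second term. Outside it we have~$\Re b<A/2$. Lemma~\ref{lem:tail} and~\eqref{eq:stirling} then show that the second term is~$o(|g(a)|)$, apart from the summand~$-1/b$ when~$|b|\leq2\pi$. Zeros can therefore occur only in this disc, where~$bF=bg(a)(1+o(1))-1$. Rouch\'e's theorem gives exactly one, and it satisfies~$b\sim1/g(a)$.
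\end{proof}

\subsection{The contribution of the cusp}

For a large constant~$R_0$, let
\[
\Sigma=\Big\{w\colon|w|>R_0,\ \frac{5\pi}{12}<\arg w<\frac{17\pi}{36}\Big\},
\]
and let~$\cB$ be the region where
\[
w\in\Sigma,\qquad\Im z\geq|w|\log|w|,\qquad|\Re z|\leq\frac{M}{\sqrt{\log M}}.
\]
The regions~$\cA$,~$\cB$ and~$\iota\cB$ cover~$\Sigma\times\C$. In~$\cB$ we have~$M\sim\sqrt{|w|T}$, as well as~$|w|+|\Re z|=o(M)$ and~$M=o(T)$. Also~$M/\sqrt{\log M}\geq(1-o(1))|w|$ when~$T\geq|w|\log|w|$. Hence~$\cB$ contains the part of the central strip above that height.

In the central strip and in~$\cB$, write~$g(a)=e^{P+\chi}$ and~$g(b)=e^{P-\chi}$, where
\begin{align*}
\chi&=\tfrac12\big(\log\Gamma(a)-\log\Gamma(b)\big)-z\log\pi,\\
P&=\tfrac12\big(\log\Gamma(a)+\log\Gamma(b)\big)-\tfrac14w\log\pi+\log2w.
\end{align*}
There~$|a|\asymp|b|\asymp R$, so that
\begin{equation}\label{eq:chi}
\chi_z=\log R+O(1),\qquad\chi_w=O(1).
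\end{equation}
In~$\cB$, put~$\tau=-iz$ and~$\alpha=\arg w$. Let~$u_*$ be the square root of~$-\pi w/(4\tau)$ with positive real part. Then
\begin{equation}\label{eq:ustar}
\arg u_*=\frac{\alpha-\pi}{2}+o(1),\qquad|u_*|\asymp\frac{|w|}{M}=o(1),\qquad\Re(\tau u_*)\asymp|\tau u_*|\asymp M.
\end{equation}

\begin{proposition}\label{prop:three}
There is a holomorphic function~$L$ on~$\cB$ such that~$G\coloneqq Fe^{-P}$ satisfies
\begin{equation}\label{eq:three}
G=2\cosh\chi+e^{-L}+O(M^{-1/2}\mu),\qquad\mu=\max\big(|e^{\chi}|,|e^{-\chi}|,|e^{-L}|\big).
\end{equation}
Moreover,
\begin{align}
\Re L&=\tfrac14\Re w\cdot\log T-2\Re(\tau u_*)+o(M),\label{eq:ReL}\\
wL_w&=\tfrac14w\log T-\tau u_*+o(M),\label{eq:Lw}\\
L_\tau&=-u_*(1+o(1)).\label{eq:Ltau}
\end{align}
\end{proposition}

\begin{proof}
We isolate the dominant cusp, as in the circle method. Set~$v=i\pi/2-iu$,~$\Phi(u)=\varphi(v)$ and~$\Psi(u)=w\Phi(u)+\tau u$. The integrand in~\eqref{eq:split} becomes~$\exp(-\pi\tau/2+\Psi(u))$.

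Poisson summation gives
\[
\theta(i+\delta)=2\delta^{-1/2}\sum_{n\geq0}e^{-\pi(n+1/2)^2/\delta},
\]
and~\eqref{eq:lambert} shows that~$\log\theta(i+\delta)$ is real for~$\delta>0$. Since~$e^v=i+u+O(u^2)$, it follows that
\begin{equation}\label{eq:cusp}
\Phi(u)=-\frac{\pi}{4u}+O\Big(\log\frac1{|u|}\Big)
\end{equation}
as~$u\to0$ in any closed angle inside the right half-plane. Hence
\[
\frac{\Psi(u_*y)}{\tau u_*}=y+\frac1y+o(1)
\]
for~$y$ near~$1$. So~$\Psi$ has a critical point~$u_0\sim u_*$, depending holomorphically on~$(w,z)$. We have~$\Psi''(u_0)\sim2\tau/u_*$, and~$\Psi'''\ll M/|u_*|^3$ near~$u_0$.

Let~$\eta=\Re u_0$, so that~$|w|/\eta\asymp M$. In~\eqref{eq:split} we integrate along
\[
u=\eta+ir,\qquad\text{that is,}\qquad v=r+i(\pi/2-\eta),\qquad|r|\leq\log2.9.
\]
On this segment~$\Re(\tau u)=T\eta+o(M)$. Fix a large constant~$K$.

\smallskip
\emph{The range~$|r|\leq K\eta$.} As~$u$ describes the line~$\Re u=\eta$, its inverse describes a circle with centre~$1/(2\eta)$ and radius~$1/(2\eta)$. Thus~$\Re(-w/u)$ has the maximum~$|w|\sin^2(\alpha/2)/\eta$, attained only where~$\arg u=(\alpha-\pi)/2$. By~\eqref{eq:ustar} and~\eqref{eq:cusp}, for any fixed~$c>0$ the part of this range with~$|u-u_0|\geq c|u_0|$ satisfies~$\Re\Psi(u)\leq\Re\Psi(u_0)-c'M$, with~$c'>0$.

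We also have~$\Re\Psi''(u_0)\gg M/|u_*|^2$. Laplace's method therefore shows that the range contributes~$S(1+O(M^{-1/2}))$, where
\[
\log S=-\frac{\pi\tau}{2}+\Psi(u_0)+\frac12\log\frac{2\pi}{\Psi''(u_0)}.
\]
Since~$\frac\pi4\sin^2\frac{5\pi}{24}>0.29$, we have
\begin{equation}\label{eq:sizeS}
\log|S|\geq-\tfrac\pi2T+T\eta+0.29\,|w|/\eta+o(M).
\end{equation}

\smallskip
\emph{The range~$K\eta\leq|r|\leq\log2.9$.} Suppose that~$r>0$ and let~$t=e^v$. Then~$\Re t\geq\sin\eta$, and~$t$ is at distance at least~$K\eta$ from the odd multiples of~$i$. So the term~$n=1$ of~\eqref{eq:lambert} is~$O(1/(K\eta))$, with an absolute constant. The other terms have total modulus at most~$(\pi/4-2/\pi)/\sin\eta$, and~$\pi/4-2/\pi<0.15$. For~$K$ large we obtain~$|\varphi(v)|\leq0.2/\eta$. The same holds for~$r<0$, because~$\varphi$ is even and real on the real axis. By~\eqref{eq:sizeS}, this range contributes~$O(e^{-cM}|S|)$.

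\smallskip
\emph{The two terms~$I$.} In both applications of Lemma~\ref{lem:tail} we have~$x=2.9\sin\eta$. As~$\pi/11.6<0.28$,
\[
\log E\leq-\tfrac\pi2T+T\eta+0.28\,|w|/\eta+o(M).
\]
The terms involving~$E$ are thus~$O(e^{-cM}|S|)$. If~$\Re a\geq M^{2/3}$, the relative error attached to~$g(a)$ in the lemma is~$O(M^{-1/2})$. If~$\Re a<M^{2/3}$, then~\eqref{eq:stirling} bounds~$g(a)$, and the corresponding error term when~$\Re a\geq0$, by~$\exp(-\pi T/2+o(M))$. This is again~$O(e^{-cM}|S|)$. The same applies to~$b$, and~\eqref{eq:three} follows with~$L=P-\log S$.

\smallskip
Estimate~\eqref{eq:ReL} comes from~\eqref{eq:stirling} and~$\Psi(u_0)\sim2\tau u_*$. For the derivatives, Stirling's formula gives
\[
P_w=\tfrac14\log T+O(1),\qquad P_\tau=-\tfrac\pi2+O(|w|/T).
\]
The critical value~$\Psi(u_0)$ has derivative~$\Phi(u_0)\sim\tau u_*/w$ with respect to~$w$, and derivative~$u_0$ with respect to~$\tau$. Differentiating the relation~$\Psi'(u_0)=0$ shows that the corresponding derivatives of~$\log\Psi''(u_0)$ are~$O(1/|w|)$ and~$O(1/T)$. Since~$|w|/T\asymp|u_*|^2$, we obtain~\eqref{eq:Lw} and~\eqref{eq:Ltau}.
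\end{proof}

\subsection{A neighbourhood of the line of symmetry}

Our last estimate concerns bounded~$z$ and the remaining directions of~$w$ in the upper half-plane. Differentiating~\eqref{eq:lambert} gives, with~$t=e^v$,
\[
\varphi'(v)=\frac14-\sum_{n\text{ odd}}\frac{\pi t}{2\cosh^2(\pi nt/2)}.
\]
Each term of the sum has negative derivative for~$t\geq1$. So~$\varphi''>0$ on the real axis. Put
\[
S_0(w)=\theta(1)^w\Big(\frac{2\pi}{-w\varphi''(0)}\Big)^{1/2}.
\]

\begin{proposition}\label{prop:centre}
If~$\varepsilon$ is small enough, then for~$|z|\leq1$ and~$\pi/2-2\varepsilon\leq\arg w\leq\pi$,
\[
F=S_0(1+o(1))+g(a)(1+o(1))+g(b)(1+o(1)),
\]
where the last two terms are omitted if~$\Re w\leq|w|^{2/3}$.
\end{proposition}

\begin{proof}
For~$r\geq0$ put~$v(r)=r+i\kappa\min(r,1)$, and extend~$v$ to an odd function. The function~$\varphi''$ is bounded for~$|\Im v|\leq1$, so
\[
\varphi(v(r))=\varphi(r)+i\kappa\min(r,1)\varphi'(r)+O\big(\kappa^2\min(r,1)^2\big).
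\]
Also~$\varphi'(r)\gg\min(r,1)$. For a small fixed~$\kappa>0$, the real and imaginary parts of~$\varphi(v(r))-\varphi(0)$ are therefore both at least~$c_0\min(r,1)^2$, with~$c_0>0$.

Choose~$r_0\geq1$ so large that~$x=\Re e^{v(r_0)}$ satisfies~$\pi/(2x)<c_0/4$. For~$\varepsilon$ small enough and~$w$ as in the statement, we then have
\[
\Re\big(w(\varphi(v(r))-\varphi(0))\big)\leq-\tfrac12c_0|w|\min(|r|,1)^2\qquad(|r|\leq r_0).
\]
Apply~\eqref{eq:split} along this path, with~$v_1=-v_2=v(r_0)$. By Laplace's method the integral is~$S_0(1+o(1))$. By the first bound in~\eqref{eq:coeff},
\[
E\ll|e^{w\varphi(v_1)}|\,e^{\pi|w|/(2x)}\leq|\theta(1)^w|\,e^{-c_0|w|/4}.
\]
If~$\Re w>|w|^{2/3}$, the relative error in Lemma~\ref{lem:tail}(2) is~$o(1)$. If~$\Re w\leq|w|^{2/3}$ and~$\Re a\geq0$, then~$g(a)$ and its error term are at most~$\exp(-\pi|w|/8+o(|w|))$, while~$|S_0|\gg|w|^{-1/2}$. If~$\Re a<0$, we use Lemma~\ref{lem:tail}(1). The same applies to~$b$.
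\end{proof}

\section{Monodromy computations}\label{sec:comp}

We first label the zeros produced by the two gamma factors. Let~$|\arg w|\leq\pi/2-\varepsilon$, with~$|w|$ large. By~\eqref{eq:chi} we have~$\Re\chi_z\geq1$ on the central strip, which is convex. So~$\chi(w,\cdot)$ is injective and proper there. It vanishes at~$0$, and~$|\Re\chi|$ is large on the boundary by~\eqref{eq:stirling}. Its image therefore contains the set~$|\Re\chi|\leq2$. For~$k\in\Z$ we can thus define, inside the central strip, a point~$z_k(w)$ and a neighbourhood~$D_k(w)$ by
\[
\chi(w,z_k(w))=\pi i(k+\tfrac12),\qquad D_k(w)=\{z\colon|\chi(w,z)-\pi i(k+\tfrac12)|<1\}.
\]
By~\eqref{eq:chi} we have~$dz_k/dw=o(1)$, and~$\Im z_k>0$ for~$k\geq0$. For fixed~$k$, we have~$z_k(w)\to0$ as~$w\to\infty$.

On the boundary of~$D_k(w)$ we have~$|2\cosh\chi|\geq2\sin1>1$. Conversely, every point of the central strip with~$|2\cosh\chi|\leq1$ lies in some~$D_k(w)$. By Proposition~\ref{prop:two} and Rouch\'e's theorem, when~$|w|$ is large in terms of~$k$ the set~$D_k(w)$ contains exactly one zero~$\sigma_k(w)$ of~$F$, and this zero is simple. The functions~$\sigma_k$ are holomorphic, and
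\begin{equation}\label{eq:sym}
-\sigma_k(w)=\sigma_{-1-k}(w)=\overline{\sigma_k(\overline w)}.
\end{equation}

Twice below,~$V$ will be approximated after a change of scale by the \emph{model curve}
\begin{equation}\label{eq:model}
2\cosh X+e^{-Y}=0.
\end{equation}
This curve is smooth. It is also connected, being the Riemann surface of~$-\log(-2\cosh X)$, where~$\cosh$ has simple zeros. Suppose that holomorphic functions converge locally uniformly on~$\C^2$ to the left-hand side of~\eqref{eq:model}. By the implicit function theorem, any two of their zeros in a fixed compact set are then eventually joined by a path of smooth points of their zero set, lying in another fixed compact set.

\subsection{The monodromy over a sector}

\begin{proposition}\label{prop:sector}
Let~$R_0$ be large enough.
\begin{enumerate}
\item There is a closed discrete set~$\Delta\subset\Sigma$ such that~$F(w,\cdot)$ has only simple zeros for~$w\in\Sigma\setminus\Delta$, and~$p$ is a covering over~$\Sigma\setminus\Delta$. A small loop around a point of~$\Delta$ acts on the fibre as a reflection.
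\item For all sufficiently large~$k$, the~$\sigma_k$ lie on one irreducible component~$C$ of~$p^{-1}(\Sigma)$. All but finitely many sheets of the covering belong to~$C\cup\iota C$.
\item Every irreducible component of~$p^{-1}(\Sigma)$ contains some~$\sigma_k$ or one of~$\pm\sigma_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry it is enough to study zeros with~$\Im z\geq0$.

\smallskip
\emph{Step 1: three kinds of zeros.} For~$w\in\Sigma$ and~$k\geq0$, call the pair~$(w,k)$ \emph{dominant} if either~$(w,z_k(w))\notin\cB$, or~$\Re L\geq1$ at that point. By~\eqref{eq:Ltau}, the function~$L$ varies by~$o(1)$ on~$D_k(w)$. Propositions~\ref{prop:two} and~\ref{prop:three} and Rouch\'e's theorem show that, for a dominant pair,~$D_k(w)$ contains exactly one zero, and that it is simple. We call it a \emph{dominant zero of index~$k$}.

Comparing~\eqref{eq:ReL} with~\eqref{eq:Lw} gives
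\begin{equation}\label{eq:mono}
\Re(wL_w)=\Re L+\Re(\tau u_*)+o(M)\gg M\qquad\text{if }\Re L\geq-2.
\end{equation}
Since~$L_z$ and~$dz_k/dw$ are~$o(1)$, a dominant pair remains dominant as~$w$ moves outwards along a ray. Therefore a dominant zero of index~$k$ lies on the same component of~$p^{-1}(\Sigma)$ as~$\sigma_k$.

Call a zero \emph{outer} if it lies in~$\cB$ and satisfies~$\Re L\leq2$. We claim that every zero other than~$\sigma_*(w)$ is dominant or outer. For~$T\leq2|w|\log|w|$ this follows from Proposition~\ref{prop:two}, since~\eqref{eq:ReL} shows that~$\Re L$ is large at the points of~$\cB$ with~$T\leq3|w|\log|w|$. A zero with larger~$T$ satisfies~$|\Re z|<M/(2\sqrt{\log M})$, again by Proposition~\ref{prop:two}, and so lies in~$\cB$. If~$\Re L\geq2$ there, then~\eqref{eq:three} forces~$|2\cosh\chi|\leq1$. The zero is then in the central strip by~\eqref{eq:stirling}, and it is dominant.

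At an outer zero,~\eqref{eq:ReL} gives~$|w|\log T\ll M$. Hence~$T\gg|w|\log^2|w|$, and~$L_w\ll M/|w|$ nearby. The bidisc about the zero with radii~$|w|/M$ in~$w$ and~$1/\log T$ in~$z$ lies in~$\cB$, and~$\chi$ and~$L$ vary by~$O(1)$ on it. Cauchy's estimates applied to~\eqref{eq:three} give
\begin{align}
G_z&=2\chi_z\sinh\chi-L_ze^{-L}+O(M^{-1/2}\mu\log T),\label{eq:Gz}\\
G_w&=2\chi_w\sinh\chi-L_we^{-L}+O(M^{1/2}\mu/|w|).\label{eq:Gw}
\end{align}

\smallskip
\emph{Step 2: outer zeros with~$\Re L\leq-2$.} Here~$|e^{-L}|>7$. The equation~$G=0$ gives~$|2\cosh\chi|\sim|e^{-L}|\asymp\mu$, and so~$|\sinh\chi|\gg\mu$. By~\eqref{eq:Gz}, we have~$|G_z|\gg\mu\log T$. The zero is thus simple, and by~\eqref{eq:Gw} the branch through it satisfies
\begin{equation}\label{eq:speed}
\frac{dz}{dw}\ll\frac{M}{|w|}\ll\sqrt{\frac{T}{|w|}}.
\end{equation}

\smallskip
\emph{Step 3: multiple zeros.} Put~$\ell=\log|w|$. At any point of~$\cB$ where~$\Re L$ is bounded,~\eqref{eq:ReL} gives~$M\asymp|w|\log T$. With~\eqref{eq:Lw} and~\eqref{eq:mono} this yields
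\begin{equation}\label{eq:scales}
T\asymp|w|\ell^2,\qquad\chi_z\sim\ell,\qquad|u_*|\asymp\ell^{-1},\qquad|L_w|\asymp\ell.
\end{equation}
By Steps~1 and~2, a multiple zero has~$|\Re L|\leq2$, and hence~$\mu\asymp1$. Equation~\eqref{eq:Gw} shows that~$G_w\neq0$ there. Equation~\eqref{eq:Gz} gives~$\sinh\chi\ll\ell^{-2}$, so that~$\cosh\chi=\pm1+O(\ell^{-4})$. Substituting in~\eqref{eq:three}, we find an integer~$k$ such that
\begin{equation}\label{eq:double}
\chi=\pi ik+O(\ell^{-2}),\qquad\Re L=-\log2+O(\ell^{-4}).
\end{equation}
For this value of~$w$, on the set~$|\chi-\pi ik|\leq1$ we have
\[
G=\pm2\big(\cosh(\chi-\pi ik)-1\big)+o(1).
\]
So the zero is exactly double, and it is the only zero in that set.

Suppose that a second multiple zero lies over the same~$w$, with integer~$k'\neq k$ and coordinate~$\tau'$. Both zeros lie in the central strip, at heights~$\asymp|w|\ell^2$. On the segment joining them we therefore have~$\chi_z\sim\ell$ and~$\Re u_*\asymp|u_*|\asymp\ell^{-1}$. The first relation gives~$\tau-\tau'\sim\pi(k-k')/\ell$, so the segment is nearly horizontal in the~$\tau$-plane. Integrating~\eqref{eq:Ltau} along it, we see that the two values of~$\Re L$ differ by~$\gg\ell^{-2}$. This contradicts~\eqref{eq:double}.

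Thus a fibre over~$\Sigma$ contains at most one pair~$\pm z$ of multiple zeros. They are smooth points of~$V$, at which~$p$ has ramification index~$2$.

\smallskip
\emph{Step 4: proof of~(1).} Over a compact subset of~$\Sigma$, every zero with~$|z|$ large enough is of the kind treated in Step~2, up to sign. The multiple zeros over such a set are therefore bounded. They are also isolated, so their projections form a closed discrete set~$\Delta\subset\Sigma$. By~\eqref{eq:speed}, no branch escapes to infinity along a rectifiable path in~$\Sigma$. Hence~$p$ is a covering over~$\Sigma\setminus\Delta$.

Over a small disc about a point of~$\Delta$, the curve~$V$ has two components of degree~$2$, exchanged by~$\iota$, through the double zeros. The rest is an unramified covering of the disc, and so is trivial. The local monodromy is thus a reflection.

\smallskip
\emph{Step 5: joining the sheets.} Consider a sequence~$(w_n,z_n)$ in~$\cB$, with~$w_n\to\infty$ on the middle ray~$\arg w=4\pi/9$ of~$\Sigma$, along which~$\Re L$ and~$\Re\chi$ are bounded. Introduce the affine coordinates
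\[
X=\chi(w_n,z_n)+\chi_z(w_n,z_n)(z-z_n),\qquad Y=L(w_n,z_n)+L_w(w_n,z_n)(w-w_n),
\]
translated by multiples of~$2\pi i$ so that the base points stay bounded. By~\eqref{eq:chi}, Proposition~\ref{prop:three} and~\eqref{eq:scales}, the function~$G$ converges in these coordinates to~$2\cosh X+e^{-Y}$, locally uniformly. Consequently, two zeros with bounded coordinates lie on the same component of~$p^{-1}(\Sigma)$ once~$n$ is large.

Let~$k$ be large, and move~$w$ outwards along the middle ray from~$|w|=2R_0$. By~\eqref{eq:ReL}, the quantity~$\Re L(w,z_k(w))$ is negative at first, and it becomes large before the point leaves~$\cB$. It thus equals~$2$ at some~$w_k$, and~$w_k\to\infty$ with~$k$ by~\eqref{eq:scales}. Both~$(w_k,k)$ and~$(w_k,k+1)$ are dominant, and the two corresponding zeros have bounded coordinates. Hence~$\sigma_k$ and~$\sigma_{k+1}$ lie on the same component for all large~$k$. This defines~$C$.

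Next take an outer zero with~$|\Re L|\leq2$, far out on the middle ray. There~$\Re\chi$ is bounded, by~\eqref{eq:three}. Using a point of the model curve with~$\Re Y=3$, we join this zero to one with~$\Re L\geq2$. The latter is dominant of large index. So our zero lies on~$C$.

Finally, take an outer zero with~$\Re L<-2$, far out on the middle ray, and continue it outwards. If the inequality~$\Re L<-2$ persisted for ever, integrating~\eqref{eq:speed} would give~$T\ll|w|$ as~$w\to\infty$. This is impossible for an outer zero. The branch therefore reaches a point where~$\Re L=-2$, and it too lies on~$C$.

We have shown that all outer zeros over a distant point of the middle ray lie on~$C$. Up to sign, the other zeros in that fibre are~$\sigma_*$ and finitely many dominant zeros. Taking the point outside~$\Delta$, we obtain~(2) and~(3).
\end{proof}

\subsection{The monodromy near the imaginary axis}

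It remains to reach the sheets of small index and the sheets~$\pm\sigma_*$, and to produce a change of sign.

\begin{proposition}\label{prop:axis}
\leavevmode
\begin{enumerate}
\item Let~$J\geq1$, and let~$w_0\in\Sigma$ be large in terms of~$J$. There is a loop at~$w_0$ that exchanges~$\sigma_{2j-1}$ and~$\sigma_{2j}$ for all~$|j|\leq J$. There is another that exchanges~$\sigma_{2j}$ and~$\sigma_{2j+1}$ for all~$|j|\leq J$.
\item The curve~$V$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put~$X=z\log|w|$ and~$Y(w)=\log(g(w/4)/S_0(w))$. Suppose that~$X$ is bounded, that~$\arg w\geq\pi/2-2\varepsilon$ and that~$\Re w>|w|^{2/3}$. Proposition~\ref{prop:centre} and Stirling's formula give
\begin{equation}\label{eq:axis}
\frac{F}{g(w/4)}=2\cosh X+e^{-Y}(1+o(1))+o(1),\qquad Y'(w)=\tfrac14\log|w|+O(1).
\end{equation}
Follow a high horizontal line leftwards from the ray~$\arg w=\pi/2-2\varepsilon$. On the way to the curve~$\Re w=|w|^{2/3}$, the quantity~$\Re Y$ decreases from a large positive value to a large negative one. Let~$w_1$ be the point where it equals~$2$. By~\eqref{eq:axis} and Rouch\'e's theorem, each~$\sigma_k$ with~$|k|\leq2J+1$ continues along the line as far as~$w_1$, as the unique zero with~$|X-\pi i(k+\frac12)|<1$.

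Near~$w_1$ we use the holomorphic coordinates~$z\log|w_1|$ and~$Y$, the latter translated by a multiple of~$2\pi i$. As the height of the line tends to infinity,~$F/g(w/4)$ converges in these coordinates to the left-hand side of~\eqref{eq:model}.

On the model curve, move~$Y$ vertically until~$e^{-Y}$ is negative, and then to the left until~$e^{-Y}$ is close to~$-2$. Go once round the point where~$e^{-Y}=-2$, and return the same way. On the horizontal part of this path the roots are~$X=2\pi ij\pm i\arccos(-e^{-Y}/2)$. The loop therefore exchanges the roots of indices~$2j-1$ and~$2j$. By Hurwitz's theorem, it does the same to the zeros of~$F$ with~$|j|\leq J$, provided the line is high enough. Using~$e^{-Y}=2$ instead gives the second loop. Both loops can be joined to~$w_0$ within the region where these~$\sigma_k$ are defined.

\smallskip
(2) By~(1), all the~$\sigma_k$ lie on one irreducible component~$V_0$ of~$V$. By~\eqref{eq:sym}, this component is stable under~$\iota$ and under complex conjugation.

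We first show that every zero with~$|w|$ large and~$|z|\leq|w|^{-1/2}$ is a smooth point of~$V$ lying on~$V_0$. By conjugation we may assume that~$\Im w\geq0$. Propositions~\ref{prop:two} and~\ref{prop:centre} show that such a zero must lie in the range of~\eqref{eq:axis}. There it satisfies~$X=o(1)$ and~$e^{-Y}=-2+o(1)$. The approximation by the model curve shows that it is a smooth point, and that it is joined to~$\sigma_0$ through smooth points.

Now suppose that the union~$V'$ of the other components is non-empty. Over~$\Sigma$, Proposition~\ref{prop:sector}(3) shows that~$V'$ is contained in the graphs of~$\pm\sigma_*$. By Lemma~\ref{lem:iversen}(1), any finite set of branches of~$V'$ at a point can be continued to a point of~$\Sigma$. So~$V'$, which is stable under~$\iota$, contains both graphs, and it has at most two branches at any point. Since~$p$ is open on~$V'$, every fibre of~$V'$ is empty or of the form~$\{z,-z\}$.

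Define~$f(w)=0$ in the first case, and
\[
f(w)=\frac1{ab}=\frac{1}{w^2/16-z^2}
\]
in the second. The denominator does not vanish, by~\eqref{eq:lines}. The function~$f$ is continuous, because~$V'$ is closed and~$p$ is open on it. It is holomorphic where it is non-zero. By Rad\'o's theorem,~$f$ is entire.

Proposition~\ref{prop:two} shows that~$f$ grows faster than any polynomial in~$\Sigma$. Hence~$z^2=w^2/16-1/f$ is a transcendental meromorphic function of~$w$. There are thus arbitrarily large~$w$ with~$|z^2|\leq1/|w|$, for otherwise~$1/z^2$ would have at most a pole at infinity. The corresponding points of~$V'$ are smooth points of~$V$ lying on~$V_0$, which is a contradiction.
\end{proof}

\subsection{Maximality of the monodromy}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The curve~$V$ is irreducible by Proposition~\ref{prop:axis}(2), and it contains simple zeros. So the divisor of~$\xi$ has multiplicity one.

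Choose~$J$ such that~$\sigma_{2J-1}$ and~$\sigma_{2J}$ lie on the component~$C$ of Proposition~\ref{prop:sector}. Then choose a good point~$w_*\in\Sigma\setminus\Delta$, large in terms of~$J$. We verify the hypotheses of Lemma~\ref{lem:group} for the group~$\Gamma(w_*)$.

This group is transitive, by the irreducibility of~$V$ and Lemma~\ref{lem:iversen}(2). Since~$\Sigma$ is simply connected, the fundamental group of~$\Sigma\setminus\Delta$ is generated by loops around single points of~$\Delta$. By Proposition~\ref{prop:sector}(1), these act as reflections belonging to~$\Gamma(w_*)$. The group that they generate is transitive on the branches of~$C$. These branches therefore lie in one component~$K$ of the reflection graph, and Proposition~\ref{prop:sector}(2) gives condition~(i).

The first loop of Proposition~\ref{prop:axis}(1) takes~$\sigma_{2J-1}\in K$ to~$\sigma_{2J}\in K$. It also takes~$\sigma_0$ to~$\sigma_{-1}=\iota\sigma_0$. By Lemma~\ref{lem:iversen}(2), some element of~$\Gamma(w_*)$ does the same, which is condition~(ii).

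Thus~$\Gamma(w_*)$ is the full centralizer of~$\iota$, and any two admissible~$m$-tuples at~$w_*$ are related by continuation along a loop. Given admissible tuples at~$w_0$ and~$w_1$, Lemma~\ref{lem:iversen}(1) lets us continue each of them to~$w_*$, where they are still admissible. The required path consists of the first of these paths, a suitable loop at~$w_*$, and the inverse of the second path.
\end{proof}

\end{document}
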